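\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wind}{wind}
\newcommand{\stage}[1]{\medskip\noindent\underline{#1}:}

\begin{document}
\title{Convex Covers of Starshaped Sets\\ and Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We compare two numbers that tell how far a set $X\subset\real^2$ is from being convex:

\noindent $\alpha(X)\,-$ the largest number of points of $X$ no two of which see each other via $X$.

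\noindent $\gamma(X)\,-$ the least number of convex sets whose union is $X$.

In computational geometry they are called the hidden set number and the convex cover number. Clearly $\alpha(X)\le\gamma(X)$, and the problem is to find the best inequality in the other direction.

For closed planar sets, Valentine [1957] showed that $\alpha=2$ forces $\gamma\le3$, with equality for the five-pointed star. Kay and Guay [1970] took up larger values of $\alpha$, and Breen and Kay [1976] bounded $\gamma$ by a function of $\alpha$. Matou\v{s}ek and Valtr [1999] gave a cubic bound, and also found closed sets for which $\gamma$ is quadratic in $\alpha$. A linear bound therefore needs a further hypothesis.

Two basic classes are known to satisfy such a bound. Breen and Kay [1976] proved that $\gamma\le2\alpha$ for closed starshaped sets. Browne, Kasthurirangan, Mitchell and Polishchuk [2023] proved that $\gamma\le8\alpha$ for simple polygons. In both classes the best constant has remained open. To our knowledge, the largest ratio $\gamma/\alpha$ found in either of them is $3/2$, the ratio of the five-pointed star; see Table 1 in the survey of Browne [2024].

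In this paper we settle the question for starshaped sets. The best constant is $2$, and for each value of $\alpha$ we determine the largest possible $\gamma$ to within one. For simple polygons we show that $2$ is also the best constant when only the boundary has to be covered. When the whole polygon has to be covered, we lower the upper bound from $8$ to $4$ and raise the lower bound from $3/2$ to $2$.

\section{Definitions and Notations}

Points $x,y\in X$ \textbf{see each other} via $X$ if $[x,y]\subset X$. A subset of $X$ in which no two points see each other is \textbf{visually independent}. $X$ is \textbf{starshaped} with respect to $o$ if $o$ sees all of $X$. The closed unit disk is denoted by $U$.

A \textbf{Jordan domain} is a simple closed curve together with its inside. It is a \textbf{simple polygon} if the curve is polygonal. For a simple polygon $P$ we also use:

\noindent $\gamma_b(P)\,-$ the least number of convex subsets of $P$ whose union includes $\bd P$.

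A \textbf{circuit} is an oriented closed polygonal line, which may cross itself. We write $\wind(\Lambda,x)$ for the winding number of a circuit $\Lambda$ around a point $x\notin\Lambda$. For a family of circuits, the winding numbers are added.

A circuit is \textbf{generic} if consecutive edges are never collinear, and every multiple point is a transversal crossing of exactly two edges, interior to both. A circuit with at least three vertices can be made generic by moving its vertices arbitrarily little.

At each vertex of a generic circuit $\Lambda$ the direction changes by a \textbf{turning angle} in $(-\pi,\pi)\setminus\{0\}$. The vertex is \textbf{left} if this angle is positive and \textbf{right} otherwise. The sum of the turning angles, divided by $2\pi$, is the \textbf{turning number} of $\Lambda$. A vertex is \textbf{free} if it is left and the region adjacent to it on the right-hand side of $\Lambda$ is the unbounded component of $\real^2\setminus\Lambda$.

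We shall use Hopf's Umlaufsatz: a piecewise smooth simple closed curve without cusps turns by $2\pi$ in total when run counterclockwise.

\section{Results}

\begin{mainone}
If $S\subset\real^2$ is closed and starshaped and $\alpha(S)=n<\infty$, then $\gamma(S)\le 2n-1$. For every $n\ge3$ there is such a set with $\gamma(S)=2n-2$. In particular, the supremum of $\gamma/\alpha$ over these sets is $2$.
\end{mainone}

\begin{maintwo}
If $P$ is a simple polygon and $\alpha(P)=n\ge3$, then $\gamma(P)\le4n-6$.
\end{maintwo}

They rest on the following three theorems.

\begin{thmA}
Let $\Lambda$ be a generic circuit in a Jordan domain $D$. Suppose that $\Lambda$ has turning number $t$, that $r$ of its vertices are right, and that $q$ of its vertices are not free.

(i) The set $\{x:\wind(\Lambda,x)>0\}$ can be covered by at most $2t+r-1$ convex subsets of $D$.

(ii) The set $\{x:\wind(\Lambda,x)<0\}$ can be covered by at most $\max\{0,\,2(t+q)-3\}$ convex subsets of $D$.
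\end{thmA}

\begin{thmB}
Every simple polygon $P$ satisfies $\gamma_b(P)\le2\alpha(P)-1$.
\end{thmB}

\begin{thmC}
For every $n\ge3$ there is a starshaped simple polygon $P$ with $\alpha(P)=n$ and $\gamma_b(P)=\gamma(P)=2n-2$.
\end{thmC}

Table 1 compares the old and the new bounds on $c=\sup\gamma/\alpha$.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & previously & in this paper\\
\hline
closed starshaped sets & $3/2\le c\le2$ & $c=2$\\
simple polygons & $3/2\le c\le8$ & $2\le c\le4$\\
\hline
\end{tabular}

\smallskip
Table 1
\end{center}

Two questions are left open. For $n\ge3$ we do not decide whether the maximum in Main Theorem 1 is $2n-2$ or $2n-1$, and we do not determine $c$ for simple polygons.

\section{Proof of Theorem A}

We need two standard facts about a simple polygon. It has at least three convex vertices. If it has $j$ reflex vertices, then it is a union of at most $j+1$ convex polygons. (Cut it along a chord that divides a reflex angle into two angles smaller than $\pi$, and use induction.)

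If $\Lambda$ passes twice through a point $p$, we can \textbf{split} it at $p$ into two generic circuits, each running from one passage through $p$ to the other. Both get a new vertex at $p$. The two new turning angles are opposite, so one new vertex is left and the other is right. The turning numbers of the two circuits add up to that of $\Lambda$, and so do the winding numbers.

Go on splitting until all circuits are simple, and call the resulting circuits \textbf{loops}. The polygon bounded by a loop lies in $D$. Suppose that $a$ loops are counterclockwise and $b$ are clockwise. Then
\[
t=a-b,
\]
and the number of splits is $a+b-1$. For each split, join the two loops that contain its new vertices. By induction on the number of splits, this defines a tree on the set of loops.

Denote by $R$ and $L$ the total numbers of right and left vertices on the clockwise loops. On such a loop the convex vertices are the right ones, so
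\begin{equation}\label{eq:three}
R\ge3b.
\end{equation}

\stage{Part (i)} A point of positive winding number lies inside a counterclockwise loop. The reflex vertices of these loops are their right vertices. All the loops together have $r+a+b-1$ right vertices. By \eqref{eq:three}, the number of convex sets needed for the insides of the counterclockwise loops is therefore at most
\[
a+(r+a+b-1-3b)=2t+r-1 .
\]

\stage{Part (ii)} A point of negative winding number lies inside a clockwise loop, so we may assume that $b\ge1$. The insides of the clockwise loops are covered by at most $b+L$ convex sets. Since right vertices are not free, $3b\le R\le q+a+b-1$, that is,
\begin{equation}\label{eq:b}
b\le t+q-1 .
\end{equation}

A clockwise loop has its inside on its right, so it contains no free vertex of $\Lambda$. In the tree, at most $b-1$ edges join two clockwise loops. Hence at most $b-1$ splits have both of their new vertices on clockwise loops, and
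\[
R+L\le q+(a+b-1)+(b-1).
\]
Combining this with \eqref{eq:three} and then with \eqref{eq:b}, we get
\[
b+L\le q+a-2=t+q+b-2\le2(t+q)-3 ,
\]
as required. \qed

\section{Proof of Theorem B}\label{sec:B}

Here is the idea. We cut the boundary at its reflex corners and reconnect the pieces, through the interior, into closed curves that always bend to the left. A duality argument shows that this can be done with at most $\alpha(P)$ full turns in all. Theorem A then converts each full turn into at most two convex sets.

It will be enough to find approximate covers:

\begin{lemma}\label{lem:limit}
Let $X$ be compact and $Y\subset X$. Suppose that for every $\delta>0$ there are at most $N$ convex subsets of $X+\delta U$ whose union comes within distance $\delta$ of every point of $Y$. Then $Y$ is covered by at most $N$ convex subsets of $X$.
\end{lemma}

\begin{proof}
We may take the sets to be closed, nonempty and exactly $N$ in number. By Blaschke's selection theorem, all $N$ of them converge along some sequence $\delta\to0$. The limits are convex, lie in $X$, and cover $Y$.
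\end{proof}

Put $n=\alpha(P)$ and fix $\delta>0$. We may assume that $P$ is not convex and has no straight angles. Let $k\ge1$ be the number of its reflex vertices.

\stage{Stage 1} Rounding the polygon.

The purpose of this stage is to remove lines of sight that graze the boundary. Place $P$ in an open disk and regard this disk as the Klein model of the hyperbolic plane, in which hyperbolic segments are ordinary segments. Let $N_\varepsilon(X)$ be the closed hyperbolic $\varepsilon$-neighborhood of $X$. The neighborhood of a point is a hyperbolic disk. The neighborhood of a segment is bounded by two equidistant arcs and two semicircles, which meet tangentially. In the model all these curves are arcs of ellipses. So in both cases the neighborhood is \emph{strictly} convex and has a $C^1$ boundary. This is our only reason for using the hyperbolic metric, and all angles below are Euclidean.

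Let $\Omega=N_\varepsilon(P)$ and $D=N_{2\varepsilon}(P)$. For small $\varepsilon$ both are Jordan domains, $D\subset P+\delta U$, and every point of $\bd P$ is within distance $\delta/2$ of $\bd\Omega$. Moreover, $\bd\Omega$ consists of an equidistant arc for each edge of $P$ and a circular arc for each convex vertex. The circular arcs meet their neighbors tangentially. Near each reflex vertex, two equidistant arcs meet transversally in a \textbf{corner}.

Orient $\bd\Omega$ counterclockwise. The corners $z_1,\dots,z_k$ divide it into $C^1$ arcs $J_1,\dots,J_k$, where $J_i$ runs from $z_{i-1}$ to $z_i$ (indices modulo $k$). At $z_i$ the tangent turns to the right by an angle $\rho_i\in(0,\pi)$.

A \textbf{position} is an element of the disjoint union of the arcs $J_i$, each regarded as a closed interval. Let $a_i$ and $b_i$ be the first and last positions of $J_i$. Thus the corner $z_i$ carries two positions, $b_i$ and $a_{i+1}$, and every position has one oriented tangent. Every position $x$ has a \textbf{foot} $\bar x\in\bd P$, depending continuously on $x$, such that the disk $N_\varepsilon(\bar x)\subset\Omega$ touches this tangent at $x$ from the left.

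Two positions are \textbf{linked} if they are distinct as points, the open segment between them lies in $\inte\Omega$, and each of them lies strictly to the left of the tangent at the other.

\begin{lemma}\label{lem:link}
(a) Among any $n+1$ positions, some two are linked.

(b) Every position has a neighborhood in its arc in which any two positions are linked.

(c) If $x$ and $y$ are linked, then so are any $x'$ and $y'$ sufficiently close to them in their arcs.
\end{lemma}

\begin{proof}
Let $x\ne y$ be positions with $[\bar x,\bar y]\subset P$. The set $K=N_\varepsilon([\bar x,\bar y])$ lies in $\Omega$ and includes both tangent disks, so $x,y\in\bd K$. Since $\bd K$ is $C^1$, its tangents at $x$ and $y$ are those of the two positions. In particular, $x$ and $y$ are not the two positions of one corner. As $K$ is strictly convex, $x$ and $y$ are linked.

This gives (a), because among $n+1$ feet some two coincide or see each other via $P$. It also gives (b), because the feet of all positions near a given one lie on one edge of $P$.

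For (c), note that the segment $(x',y')$ is uniformly transversal to the tangents at its ends. Hence two end pieces of it, of fixed length, lie in the interiors of the tangent disks. The rest of it is close to a fixed compact subsegment of $(x,y)\subset\inte\Omega$.
\end{proof}

\stage{Stage 2} Reconnecting the arcs.

This stage is a continuous form of the argument of Bessy and Thomass\'e [2007] for covering a cyclically ordered digraph by circuits. Following Seb\H{o} [2007], we obtain it from linear programming duality. Browne et al.\ [2023] use Dilworth's theorem for a similar purpose in weakly visible polygons.

Order the positions linearly, by running through $J_1,\dots,J_k$. A \textbf{step} $x\to y$ is an ordered pair of linked positions. Its \textbf{cost} $\kappa(x,y)$ is $0$ if $x<y$ and $1$ if $x>y$. A \textbf{walk} is a sequence of consecutive steps, and its cost is the sum of their costs.

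\begin{lemma}\label{lem:walks}
There are a permutation $f$ of $\{1,\dots,k\}$ and walks $W_i$ from $b_i$ to $a_{f(i)}$, $1\le i\le k$, whose total cost $w$ is at most $n$.
\end{lemma}

\begin{proof}
Let $d(x,y)$ be the least cost of a walk from $x$ to $y$, with $d(x,x)=0$, and with $d(x,y)=\infty$ if there is no such walk. By Lemma \ref{lem:link}(b), $d$ is finite for two positions on the same arc. Hence
\[
w=\min_f\sum_i d(b_i,a_{f(i)})
\]
is finite. By the duality theorem for the assignment problem (Egerv\'ary's theorem; see Schrijver [2003], Chapter 17), there are integers $\lambda_i,\mu_j$ with
\[
\mu_j-\lambda_i\le d(b_i,a_j)\quad\text{for all } i,j,\qquad \sum_j\mu_j-\sum_i\lambda_i=w .
\]
Define an integer-valued function on the positions by
\[
\varphi(x)=\min_i\,\bigl(\lambda_i+d(b_i,x)\bigr).
\]
Then $\varphi(b_i)\le\lambda_i$ and $\varphi(a_i)\ge\mu_i$, so
\begin{equation}\label{eq:drop}
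\sum_i\bigl(\varphi(a_i)-\varphi(b_i)\bigr)\ge w .
\end{equation}
Also $\varphi(y)\le\varphi(x)+\kappa(x,y)$ for every step. Applied in both directions, this says that
\begin{equation}\label{eq:phi}
\varphi(x)-1\le\varphi(y)\le\varphi(x)\qquad\text{if $x<y$ are linked.}
\end{equation}

By \eqref{eq:phi} and Lemma \ref{lem:link}(b), $\varphi$ is nonincreasing on each arc, and it varies by at most $1$ near each position. Call a position a \textbf{jump} if $\varphi$ is not constant on any neighborhood of it in its arc. Then $J_i$ contains $\varphi(a_i)-\varphi(b_i)$ jumps, and by \eqref{eq:drop} there are at least $w$ jumps in all.

Suppose that two jumps $h<h'$ are linked. Choose $x^-<x^+$ near $h$ and $y^-<y^+$ near $h'$ such that
\[
\varphi(x^-)=\varphi(x^+)+1,\qquad \varphi(y^-)=\varphi(y^+)+1 .
\]
By Lemma \ref{lem:link}(c) we may assume that $x^+<y^-$ are linked and that $x^-<y^+$ are linked. Now \eqref{eq:phi} gives
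\[
\varphi(y^-)\le\varphi(x^+)=\varphi(x^-)-1\le\varphi(y^+),
\]
a contradiction. So no two jumps are linked, and $w\le n$ by Lemma \ref{lem:link}(a).
\end{proof}

By Lemma \ref{lem:link}(c), the intermediate positions of the walks can be moved slightly without changing any cost. From now on we assume that they are all distinct and that none of them is at a corner.

\stage{Stage 3} Two families of circuits.

Let $\theta(x)$ be the direction angle of the tangent at $x$, chosen continuously on each arc and so that $\theta(a_{i+1})=\theta(b_i)-\rho_i$ for $i<k$. By the Umlaufsatz,
\begin{equation}\label{eq:hopf}
\sum_i\bigl(\theta(b_i)-\theta(a_i)\bigr)-\sum_i\rho_i=2\pi .
\end{equation}
For a step $x\to y$, let $\sigma$ be the angle from the tangent at $x$ to the vector $y-x$, and let $\sigma'$ be the angle from $y-x$ to the tangent at $y$. Both lie in $(0,\pi)$. We claim that
\begin{equation}\label{eq:step}
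\sigma+\sigma'=\theta(y)-\theta(x)+2\pi\kappa(x,y).
\end{equation}
Indeed, the segment from $x$ to $y$, followed by the part of $\bd\Omega$ from $y$ to $x$, is a counterclockwise simple closed curve. Between the positions $y$ and $x$ the boundary turns by $\theta(x)-\theta(y)+2\pi(1-\kappa(x,y))$, and the Umlaufsatz gives \eqref{eq:step}. (If $y=b_i$ or $x=a_{i+1}$, two of these turns occur at the same point. Their sum, $\sigma'-\rho_i$ or $\sigma-\rho_i$, lies in $(-\pi,\pi)$, so it is the true turning angle there.)

To each vertex $v$ of the circuits below we attach a \textbf{formal angle} $\psi(v)\in(0,3\pi)$, congruent modulo $2\pi$ to the change of direction at $v$. In its definition, $\sigma'$ belongs to the step arriving at $v$ and $\sigma$ to the step leaving $v$. The formal angles of a circuit $\Lambda$ add up to $2\pi\tau(\Lambda)$, where $\tau(\Lambda)$ is a positive integer.

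\smallskip
\textbf{The family $\Delta$.} At each corner, one of the walks ends and one begins. Joining the walks at the corners, we get a family $\Delta$ of circuits. Put $\psi=\sigma'+\sigma$ at an intermediate position and $\psi=\sigma'+\rho_i+\sigma$ at $z_i$. Summing \eqref{eq:step} over all steps and using \eqref{eq:hopf}, we find
\begin{equation}\label{eq:tauDelta}
\sum_{\Lambda\in\Delta}\tau(\Lambda)=w-1 .
\end{equation}

\textbf{The family $\Gamma$.} Let $F$ be any finite subset of $\inte\Omega$ that misses the circuits of $\Delta$. Subdivide each $J_i$ finely, to get a walk $V_i$ of cost $0$ from $a_i$ to $b_i$ with at least two steps. If the subdivision is fine enough, the circuit formed by $V_1,\dots,V_k$ winds once around each point of $F$.

Now let $V_i$ be followed by $W_i$, and $W_i$ by $V_{f(i)}$. This gives a family $\Gamma$ of closed walks. Put $\psi=\sigma'+\sigma$ at each of their vertices. By \eqref{eq:step},
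\begin{equation}\label{eq:tauGamma}
\sum_{\Lambda\in\Gamma}\tau(\Lambda)=w .
\end{equation}
The edges of $\Gamma$ are those of $\Delta$ together with those of $V_1,\dots,V_k$. Hence
\begin{equation}\label{eq:wind}
\wind(\Gamma,x)=1+\wind(\Delta,x)\qquad\text{for } x\in F .
\end{equation}

Take a circuit $\Lambda$ of either family with at least three vertices, and move its vertices slightly to get a generic circuit $\Lambda'$. We can keep $\Lambda'$ in $D$ and preserve the winding numbers around the points of $F$. The formal angles vary continuously, so they stay in $(0,3\pi)$ and their sum does not change. The turning angle at a vertex of $\Lambda'$ is $\psi$ if $\psi<\pi$, and $\psi-2\pi$ if $\psi>\pi$. So if $j$ vertices of $\Lambda'$ have $\psi>\pi$, the turning number of $\Lambda'$ is
\begin{equation}\label{eq:t}
t=\tau(\Lambda)-j .
\end{equation}

\stage{Stage 4} The cover.

\begin{lemma}\label{lem:pos}
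The points $x\in F$ with $\wind(\Delta,x)\ge0$ can be covered by at most $2w-1$ convex subsets of $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:wind}, for each such $x$ there is $\Lambda\in\Gamma$ with $\wind(\Lambda',x)>0$. A right vertex of $\Lambda'$ has $\psi>\pi$, so there are at most $j$ right vertices. By Theorem A(i) and \eqref{eq:t}, the points of positive winding number of $\Lambda'$ are covered by at most $2t+j-1\le2\tau(\Lambda)-1$ convex subsets of $D$. Now sum over $\Gamma$ and use \eqref{eq:tauGamma}.
\end{proof}

The circuits of $\Delta$ lie in $\Omega$ and meet $\bd\Omega$ only at their vertices. Near every other point of $\bd\Omega$ their winding numbers vanish. We can therefore choose $F$ so that $\wind(\Delta,x)=0$ on $F$ and every point of $\bd P$ is within distance $\delta$ of $F$. By Lemma \ref{lem:pos}, $F$ is covered by at most $2n-1$ convex subsets of $P+\delta U$. Since $\delta$ was arbitrary, Lemma \ref{lem:limit} gives $\gamma_b(P)\le2n-1$. \qed

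\section{Proof of Theorem C}

Put $m=n-1\ge2$. The example is a regular $2m$-gon with a small notch at each vertex.

\medskip\noindent\underline{\textbf{Example}}:

Let $Q$ be a regular $2m$-gon centered at the origin $o$, with vertices $v_i$, $i\in\mathbb{Z}_{2m}$, in counterclockwise order. Let $u_i$ be the midpoint of $[v_i,v_{i+1}]$. For a small $\varepsilon>0$ put $z_i=(1-\varepsilon)v_i$, and define:

\noindent $A_i\,-$ the closed half-plane that contains $o$ and is bounded by the line through $z_i$ and $u_{i+m}$.

\noindent $B_i\,-$ the closed half-plane that contains $o$ and is bounded by the line through $z_i$ and $u_{i+m-1}$.

These half-planes are mirror images in the line through $o$ and $v_i$. Let
\[
P=Q\cap\bigcap_i(A_i\cup B_i).
\]
Thus $P$ is obtained from $Q$ by removing the notches $Q\setminus(A_i\cup B_i)$. The $i$th notch has apex $z_i$ and opens towards $v_i$. The set $P$ is a simple polygon, and it is starshaped because $o\in A_i\cap B_i$ for all $i$.

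Let $C_i$ be the small triangle of points of $Q$ lying strictly beyond the line through $z_i$ perpendicular to $[o,v_i]$. It includes the $i$th notch, and $Q\setminus C_i$ is convex. As $\varepsilon\to0$, the triangle $C_j$ shrinks to $v_j$, and the line bounding $A_i$ tends to the line through $v_i$ and $u_{i+m}$. So for small $\varepsilon$ the triangles are disjoint, and for $i\ne j$:
\begin{equation}\label{eq:AB}
\begin{array}{ll}
C_j\subset A_i\ \text{ and }\ C_i\subset B_j & \text{if } j-i\in\{1,\dots,m\},\\[2pt]
C_j\cap A_i=C_i\cap B_j=\emptyset & \text{otherwise.}
\end{array}
\end{equation}
The polygon $P$ is the union of the convex sets
\[
K=Q\setminus\bigcup_iC_i,\qquad S_i=C_i\cap A_i,\qquad E_i=C_i\cap B_i .
\]

A segment in $Q$ misses the $l$th notch if both of its ends lie in $A_l$, or both lie in $B_l$, or both lie outside $C_l$. Hence, by \eqref{eq:AB}:

\smallskip
1) All of $S_i$ sees all of $E_j$ when $j-i\in\{1,\dots,m\}$.

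2) All of $S_i$ sees all of $S_{i+m}$, and all of $E_i$ sees all of $E_{i+m}$.

\stage{$\gamma_b(P)=\gamma(P)=2m$} Let $s_i\in S_i$ and $e_i\in E_i$ be the vertices of $P$ adjacent to $z_i$, and call these $4m$ points \textbf{tips}. The tip $s_i$ lies on the boundary of $A_i$ and outside $B_i$, so it sees only points of $A_i$. In the same way, $e_i$ sees only points of $B_i$. By \eqref{eq:AB}, the only pairs of tips that see each other are those given by 1) and 2).

No three tips see each other pairwise. Indeed, two of them would carry the same letter, say $s_i$ and $s_{i+m}$. The third would be some $e_j$ with both $j-i$ and $j-i-m$ in $\{1,\dots,m\}$, which is impossible in $\mathbb{Z}_{2m}$. The case of $e_i$ and $e_{i+m}$ is symmetric. So a convex subset of $P$ contains at most two tips, and $\gamma_b(P)\ge2m$.

On the other hand, $P$ is the union of the $2m$ convex sets $\conv\{o,v_i,v_{i+1}\}\cap A_i\cap B_{i+1}$.

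\stage{$\alpha(P)=m+1$} The tips $s_1,\dots,s_m,e_1$ are visually independent. Conversely, let $H$ be a visually independent subset of $P$. It has at most one point in each of the sets $K,S_i,E_i$. Put
\[
I=\{i:H\cap S_i\ne\emptyset\},\qquad J=\{j:H\cap E_j\ne\emptyset\}.
\]

Case 1: $H\cap K=\emptyset$. If $I$ or $J$ is empty, then $|H|\le m$ by 2). Otherwise consider the sets $I_l=I+\{1,\dots,l\}$, $1\le l\le m$. By 1) they miss $J$, so they are nonempty proper subsets of $\mathbb{Z}_{2m}$. Such a subset is not invariant under adding $1$, so $I_{l+1}=I_l\cup(I_l+1)$ is larger than $I_l$. Hence
\[
|I|+m-1\le|I_m|\le2m-|J|,
\]
and $|H|=|I|+|J|\le m+1$.

Case 2: $H$ contains a point $x\in K$. By symmetry, assume that $x\in\conv\{o,v_0,v_1\}$. The part of $K$ in the half $\conv\{v_i,v_{i+1},\dots,v_{i+m}\}$ of $Q$ lies in $A_i\cap B_{i+m}$. So $x$ sees all of $S_i$ for $1-m\le i\le0$, and all of $E_j$ for $1\le j\le m$. It follows that
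\[
I\subset\{1,\dots,m\},\qquad J\subset\{m+1,\dots,2m\}.
\]
By 1), $i\in I$ excludes $i+m\in J$. Thus $|I|+|J|\le m$, and again $|H|\le m+1$. \qed

\medskip
The ratio $3/2$ is already exceeded by the notched octagon, for which $\alpha=5$ and $\gamma=8$.

\section{Proof of Main Theorem 1}

The examples are given by Theorem C, so it remains to prove the upper bound.

\stage{Stage 1} Starshaped polygons.

Let $P$ be a simple polygon, starshaped with respect to $o$, with $\alpha(P)\le n$. By Theorem B, $\bd P$ is covered by at most $2n-1$ convex sets $C\subset P$. The sets $\conv(C\cup\{o\})$ also lie in $P$. They cover $P$, since each point of $P$ lies on a segment from $o$ to $\bd P$. So $\gamma(P)\le2n-1$.

\stage{Stage 2} Arbitrary closed starshaped sets.

Passing to a polygon that inherits its visibility from the given set is a known device; see Matou\v{s}ek and Valtr [1999] and Nitzan [2009]. Like the latter, we build the polygon one triangle at a time around a point of the kernel.

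Lawrence, Hare and Kenelly [1972] proved that a set $S$ in a real vector space is a union of $N$ convex sets whenever each finite subset of $S$ is covered by $N$ convex subsets of $S$. So let $S$ be closed and starshaped with respect to the origin $o$, with $\alpha(S)=n$, and let $F\subset S$ be finite. Let $S_0$ be the intersection of $S$ with a closed disk centered at $o$ that includes $F$. For $\delta>0$ put $T=S_0+\delta U$. By Stage 1 and Lemma \ref{lem:limit}, it suffices to find a starshaped simple polygon $P$ with
\[
F\subset P\subset T,\qquad\alpha(P)\le n .
\]

If $[x,y]\subset S_0$, then $[x,y]+\delta U$ is a convex subset of $T$. This shows that $\alpha(T)\le\alpha(S_0)\le n$. It also shows that every point of $\delta U$ sees all of $T$, so
\begin{equation}\label{eq:int}
[o,x)\subset\inte T\qquad\text{for all } x\in T .
\end{equation}

Choose points $p_1,\dots,p_l\in\bd T$, in cyclic order around $o$, such that the segments $[o,p_i]$ cover $F$ and divide the full angle at $o$ into angles smaller than $\pi$. Define
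\[
Z_i=\cl\bigl(\conv\{o,p_i,p_{i+1}\}\setminus T\bigr)\cup\{p_i,p_{i+1}\},\qquad K_i=\conv Z_i .
\]
The compact set $Z_i$ misses $\inte T$, so no extreme point of $K_i$ lies in $\inte T$. By \eqref{eq:int}, $K_i$ meets the sides $[o,p_i]$ and $[o,p_{i+1}]$ of the triangle only at $p_i$ and $p_{i+1}$. The side of $K_i$ facing $o$ is therefore a convex arc $L_i$ from $p_i$ to $p_{i+1}$, possibly a segment, which meets each ray of the angle exactly once.

Let $P$ be the union of the segments $[o,x]$ with $x\in L_1\cup\dots\cup L_l$. It is a starshaped Jordan domain, and $F\subset P\subset T$.

\begin{lemma}\label{lem:rel}
If $x,y\in P$ and $[x,y]\subset T$, then $[x,y]\subset P$.
\end{lemma}

\begin{proof}
Suppose not, and let $(x',y')$ be a component of $[x,y]\setminus P$. The ray from $o$ through $p_i$ meets $T$ in $[o,p_i]\subset P$, so $(x',y')$ meets none of these rays. Thus $x'$ and $y'$ lie on one arc $L_i$. The part of $L_i$ between them is not the segment $[x',y']$, so it contains an extreme point $e\ne x',y'$ of $K_i$. Now $e\in[o,u)$ for some $u\in(x',y')\subset T$. By \eqref{eq:int}, $e\in\inte T$, a contradiction.
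\end{proof}

By Lemma \ref{lem:rel}, $\alpha(P)\le\alpha(T)\le n$. Two points of $L_i$ with an extreme point of $K_i$ strictly between them do not see each other via $P$. So if $L_i$ contained $2n+1$ extreme points of $K_i$, taking every second one would give a visually independent set of size $n+1$. Hence each $L_i$ is polygonal, and $P$ is the required polygon. \qed

\section{Proof of Main Theorem 2}

Fix $\delta>0$ and return to the setting of Section \ref{sec:B}. This time choose the finite set $F$ so that every point of $P$ is within distance $\delta$ of $F$. Lemma \ref{lem:pos} covers the points of $F$ with $\wind(\Delta,x)\ge0$. For the other points we apply Theorem A(ii) to $\Delta$.

A circuit with only two vertices is a segment run back and forth. Its winding numbers vanish, so it can be ignored.

\begin{lemma}\label{lem:free}
Let $\Lambda\in\Delta$ have at least three vertices. If the generic circuit $\Lambda'$ is close enough to $\Lambda$, then every vertex of $\Lambda'$ with $\psi<\pi$ is free.
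\end{lemma}

\begin{proof}
The vertices of $\Lambda$ are distinct points of $\bd\Omega$, and its open edges lie in $\inte\Omega$. So a vertex $v$ lies only on its own two edges, and these edges do not overlap. In particular $\psi(v)\ne\pi$. The vertices of $\Lambda'$ with $\psi<\pi$ therefore come from vertices $v$ of $\Lambda$ with $\psi(v)<\pi$, and they are left vertices.

Take such a vertex $v$, and measure angles from the tangent at the position where the outgoing step begins. The outgoing edge leaves $v$ at the angle $\sigma$. The incoming edge, run backwards, leaves $v$ at the angle $\sigma+\pi-\psi(v)$. Since $\sigma<\psi(v)<\pi$, we have
\[
0<\sigma<\sigma+\pi-\psi(v)<\pi .
\]
The sector between these two directions is the left-hand side of $\Lambda$ at $v$. Near $v$ it lies in the tangent disk, and hence in $\Omega$.

Choose a small closed disk around $v$ that meets no other edge of $\Lambda$ and in which this sector lies in $\Omega$. Its interior contains a point $v^*\notin\Omega$. This point is on the right-hand side of $\Lambda$ at $v$, and it can be joined to infinity outside $\Omega$. Under a sufficiently small perturbation the disk still meets only the two edges, $v^*$ stays on their right, and the path to infinity stays disjoint from the circuit. So the corresponding vertex of $\Lambda'$ is free.
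\end{proof}

By Lemma \ref{lem:free}, the number $q$ of vertices of $\Lambda'$ that are not free is at most the number $j$ in \eqref{eq:t}. Hence $t+q\le\tau(\Lambda)$. By Theorem A(ii), the points $x\in F$ with $\wind(\Lambda,x)<0$ are covered by at most $\max\{0,2\tau(\Lambda)-3\}$ convex subsets of $D$.

The numbers $\tau(\Lambda)$, $\Lambda\in\Delta$, are positive, and by \eqref{eq:tauDelta} their sum is $w-1$. So the points of $F$ with $\wind(\Delta,x)<0$ are covered by at most $\max\{0,2w-5\}$ convex subsets of $D$. Add the sets of Lemma \ref{lem:pos}. Since $w\le n$ and $n\ge3$, all of $F$ is now covered by at most
\[
(2n-1)+(2n-5)=4n-6
\]
convex subsets of $P+\delta U$. Lemma \ref{lem:limit} gives $\gamma(P)\le4n-6$. \qed

\medskip
For $n=2$ no sets are needed beyond those of Lemma \ref{lem:pos}, and the same proof gives Valentine's bound $\gamma(P)\le3$.

\section*{References}
\begingroup
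\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

Bessy, S. and S. Thomass\'e (2007), ``Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture'', Combinatorica, Vol.~27, 659--667.

Breen, M. and D.C. Kay (1976), ``General decomposition theorems for $m$-convex sets in the plane'', Israel J. Math., Vol.~24, 217--233.

Browne, R. (2024), ``An overview of minimum convex cover and maximum hidden set'', arXiv:2403.01354.

Browne, R., P.N. Kasthurirangan, J.S.B. Mitchell and V. Polishchuk (2023), ``Constant-factor approximation algorithms for convex cover and hidden set in a simple polygon'', Proc. 64th IEEE Symposium on Foundations of Computer Science (FOCS).

Kay, D.C. and M.D. Guay (1970), ``Convexity and a certain property $P_m$'', Israel J. Math., Vol.~8, 39--52.

Lawrence, J.F., W.R. Hare and J.W. Kenelly (1972), ``Finite unions of convex sets'', Proc. Amer. Math. Soc., Vol.~34, 225--228.

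Matou\v{s}ek, J. and P. Valtr (1999), ``On visibility and covering by convex sets'', Israel J. Math., Vol.~113, 341--379.

Nitzan, N. (2009), ``Non-Convexity'', arXiv preprint. See also Nitzan, N. and M.A. Perles (2013), ``A planar 3-convex set is indeed a union of six convex sets'', Discrete Comput. Geom., Vol.~49, 454--477.

Schrijver, A. (2003), \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer.

Seb\H{o}, A. (2007), ``Minmax relations for cyclically ordered digraphs'', J. Combin. Theory Ser.~B, Vol.~97, 518--552.

Valentine, F.A. (1957), ``A three point convexity property'', Pacific J. Math., Vol.~7, 1227--1235.

\endgroup
\end{document}
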